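\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pa}{\partial}

\begin{document}
\title{Transitive Banach--Lie groups and triangular actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the connected Banach--Lie groups that act effectively and transitively on finite-dimensional manifolds. This solves a problem which goes back to the work of Omori and was posed by Neeb. We prove that every such action is {\it triangular}: the manifold splits globally as $\R^k\times F$, each coordinate of $\R^k$ is shifted by a function of the preceding ones, and the fibers are transformed by a finite-dimensional Lie group in a way that is constant modulo its nilradical. This normal form is sharp. In particular, if the group is infinite-dimensional, then the manifold fibers equivariantly over a line on which the group acts by translations. We also show that a connected Banach--Lie group has an action of this kind if and only if finitely many finite-dimensional coadjoint orbits separate the points of its Lie algebra.
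\end{abstract}

\section{Introduction}

Inner derivations of a Banach--Lie algebra have bounded spectrum, whereas the bracket with $t\pa_t$ has unbounded eigenvalues on the vector fields $t^m\pa_t$. This elementary remark indicates that groups of diffeomorphisms are seldom modelled on Banach spaces. Indeed, let a connected Banach--Lie group $G$ act smoothly, effectively and transitively on a finite-dimensional manifold $M$. By the work of Omori and de la Harpe \cite{OH} and of Omori \cite{Om}, $G$ is finite-dimensional if the action is primitive or if $M$ is compact. In general, the Lie algebra of $G$ has a closed solvable ideal of finite codimension \cite{Om}.

Infinite-dimensional examples do exist, as was known to these authors. A typical one is the group of transformations
\begin{equation}\label{e:plane}
(t_1,t_2)\mapsto\bigl(t_1+c,\ t_2+f(t_1)\bigr),\qquad \sup_{m\ge0,\ t\in\R}|f^{(m)}(t)|<\infty,
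\end{equation}
of the plane. In his survey of 2006, Neeb \cite[Problem IX.7]{Ne} asked for a description of all connected Banach--Lie groups acting smoothly, effectively and transitively on a finite-dimensional manifold. He also asked under which conditions a group whose Lie algebra has a closed solvable ideal of finite codimension admits such an action. Both questions are listed as open in the recent book of Gl\"ockner and Neeb \cite[Problem 13.4.23]{GN2}. We answer them in the present paper.

In (\ref{e:plane}) the coordinate $t_1$ plays the role of an absolute time, which the group can only translate. We prove that such a coordinate is always present: {\it if $G$ is infinite-dimensional, then there is an equivariant map of $M$ onto $\R$, with $G$ acting on $\R$ by translations} (Corollary \ref{c:time}). Omori's theorem on compact manifolds is a special case. Finite dimensionality now follows as well if $M$ is not a product with a line, or carries a finite invariant measure.

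Repeating this step leads to our main result, a global normal form (Theorem \ref{t:main}). The manifold is a product $\R^k\times F$, and the elements of $G$ act as
$$(t,p)\mapsto\bigl(t_1+f_1,\ t_2+f_2(t_1),\ \dots,\ t_k+f_k(t_1,\dots,t_{k-1}),\ s(t)p\bigr).$$
Here $s(t)$ lies in a finite-dimensional Lie group of transformations of $F$ and is independent of $t$ modulo the nilradical of this group. We call such maps, and the corresponding vector fields, {\it triangular}. Conversely, every transitive Banach--Lie algebra of triangular vector fields comes from an action. The normal form cannot be narrowed, since for each type there is a single Banach--Lie algebra of this kind containing all triangular fields that are polynomial in $t$ (Theorem \ref{t:sharp}). It follows that `solvable' cannot be replaced by `nilpotent' in Omori's theorem. We also determine the manifolds that are homogeneous under an infinite-dimensional Banach--Lie group acting effectively.

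The answer to the second question is that a connected Banach--Lie group acts effectively on some finite-dimensional homogeneous space {\it if and only if finitely many finite-dimensional coadjoint orbits separate the points of its Lie algebra} (Theorem \ref{t:exist}). In particular, this property depends only on the Lie algebra. The difficulty here is global, because a subalgebra of finite codimension need not generate a closed subgroup.

Closed subalgebras of finite codimension have also been studied in operator theory. Kissin, Shulman and Turovskii \cite{KST1,KST2} proved that a maximal subalgebra of this kind contains an ideal of finite codimension, and built a Frattini theory on this fact. We obtain the same conclusion for every closed subalgebra $\h\subset\g$ of finite codimension with $\h+[\g,\g]=\g$. This is a case of our principal tool, a finiteness theorem valid for all norm continuous representations (Theorem \ref{t:large}). The results of Omori and of Kissin, Shulman and Turovskii that we need are given short proofs in the next section.

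We do not attempt to list the groups up to isomorphism. Example \ref{x:op} shows that every bounded cyclic operator on a Hilbert space already gives rise to one of them.

\section{Subalgebras of finite codimension}

Let us first look at the infinitesimal picture. Throughout, $\g$ is a real Banach--Lie algebra. A {\it $\g$-module} is a real or complex Banach space $V$ with a continuous representation $\pi$ of $\g$ by bounded operators.

\begin{definition}
The {\it core} of a closed subspace $K$ of a $\g$-module is the largest $\g$-invariant subspace of $K$. It is closed. In particular, the core of a closed subalgebra $\h\subset\g$ is the largest ideal of $\g$ contained in $\h$.
\end{definition}

Let $\h$ be a closed subalgebra of finite codimension. As in \cite{GS}, we filter $\g$ by the order of vanishing:
\begin{equation}\label{e:filt}
\h_{-1}=\g,\qquad \h_0=\h,\qquad \h_{j+1}=\{x\in\h_j:[\g,x]\subset\h_j\}\quad(j\ge0).
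\end{equation}
By induction, the spaces $\h_j$ are closed and $\h$-invariant, and the bracket embeds $\h_j/\h_{j+1}$ into $\operatorname{Hom}(\g/\h,\h_{j-1}/\h_j)$. Hence all $\h_j$ have finite codimension. Put
$$T=(\g/\h)_\C,\qquad P_j=(\h_{j-1}/\h_j)_\C,\qquad P=\bigoplus_{j\ge0}P_j.$$
One should think of $P_j$ as a space of homogeneous polynomial vector fields of degree $j$ on $T$. The bracket with $v\in T$ defines operators $\pa_v:P_j\to P_{j-1}$, where $P_{-1}=0$. They commute by the Jacobi identity, and for $j\ge1$ no non-zero element of $P_j$ is killed by all of them. Each $y\in\h$ acts on $T$ and on every $P_j$, and
\begin{equation}\label{e:comm}
[y,\pa_v]=\pa_{yv}.
\end{equation}
The eigenvalues of $y$ on $P_j$ are bounded by $\|\ad y\|$, uniformly in $j$. The use of this bound goes back to \cite{OH}.

\begin{lem}\label{l:jet}
If the core of $\h$ has infinite codimension, then $\h+[\h,\g]\ne\g$.
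\end{lem}
\begin{proof}
Let $T_0$ be the set of $v\in T$ for which $\pa_v$ is a nilpotent operator on $P$. It is a subspace, since the $\pa_v$ commute. It is $\h$-invariant, since $e^y\pa_ve^{-y}=\pa_{e^yv}$.

If $T_0=T$, then for some $N\ge1$ all products of $N$ operators $\pa_v$ vanish. Then $P_N=0$, so $\h_{N-1}=\h_N$ is an ideal of finite codimension contained in $\h$. Therefore $T_0\ne T$.

Let $v$ be a generalized eigenvector of $y\in\h$ with eigenvalue $\mu\ne0$. By (\ref{e:comm}), $\pa_v$ shifts the generalized eigenspaces of $y$ in $P$ by $\mu$. Hence $\pa_v^m=0$ as soon as $m|\mu|>2\|\ad y\|$, and $v\in T_0$. Thus $\h$ acts on $T/T_0\ne0$ by nilpotent operators, and Engel's theorem gives $\h T\ne T$.
\end{proof}

For a continuous functional $\lambda$ on $\g$ we shall write
$$\g_\lambda=\{x\in\g:\lambda([x,\g])=0\}.$$
This is a closed subalgebra.

\begin{theo}[\cite{Om,KST1}]\label{t:max}
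If $\h$ is a maximal proper subalgebra, closed and of finite codimension, then its core has finite codimension.
\end{theo}
\begin{proof}
Suppose not. By Lemma \ref{l:jet} there is a functional $\lambda\ne0$ with $\lambda(\h)=0$ and $\h\subset\g_\lambda$. If $\g_\lambda=\g$, then $\ker\lambda$ is an ideal, equal to $\h$ by maximality, which is a contradiction.

So $\g_\lambda=\h$, and $\omega(a,b)=\lambda([a,b])$ is an $\h$-invariant symplectic form on $\g/\h$. The vector $v\ne0$ defined by $\omega(v,\cdot)=\lambda$ is killed by $\h$. The preimage of $\R v$ in $\g$ is therefore a subalgebra, hence all of $\g$. This is impossible, as $\g/\h$ has even dimension.
\end{proof}

The next lemma replaces the usual trace computations of finite-dimensional Lie theory. Its proof is the Liouville argument of Singer and Wermer \cite{SW}.

\begin{lem}\label{l:inv}
Let $\fr i$ be a closed ideal of $\g$. Let $V_2\subset V_1$ be closed $\fr i$-invariant subspaces of a complex $\g$-module, with $d=\dim V_1/V_2<\infty$, and let $\rho$ be the representation of $\fr i$ on $V_1/V_2$. Then $\tr\rho([\g,\fr i])=0$. If $\rho$ is completely reducible, then $\ker\rho$ is an ideal of $\g$.
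\end{lem}
\begin{proof}
Take $x\in\g$ and $y_1,\dots,y_m\in\fr i$, and put $y_j(z)=e^{z\ad x}y_j\in\fr i_\C$ for $z\in\C$. The operators $\pi(y_1(z))\cdots\pi(y_m(z))$ are all conjugate, so they have the same spectral radius $r$. The entire function $\tr\bigl(\rho(y_1(z))\cdots\rho(y_m(z))\bigr)$ is bounded by $dr$, hence constant. Its derivative at $0$ is
\begin{equation}\label{e:tr}
\sum_j\tr\bigl(\rho(y_1)\cdots\rho([x,y_j])\cdots\rho(y_m)\bigr)=0.
\end{equation}
The case $m=1$ is the first assertion.

If $y_1\in\ker\rho$, then (\ref{e:tr}) says that $\rho([x,y_1])$ is orthogonal, with respect to the trace form, to the unital complex algebra generated by $\rho(\fr i)$. For completely reducible $\rho$ this algebra is semisimple and its trace form is nondegenerate. Hence $\rho([x,y_1])=0$.
\end{proof}

\begin{definition}
A {\it flag} in a Banach--Lie algebra $\fr k_0$ is a finite chain $\fr k_0\supset\fr k_1\supset\dots\supset\fr k_m$ in which each term is a closed ideal of codimension one in the preceding term.
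\end{definition}

The first part of the following theorem is due to Omori \cite{Om}. We count the zero algebra as semisimple.

\begin{theo}\label{t:solv}
Let $\h\subset\g$ be a closed subalgebra of finite codimension. There is a closed ideal $\fr r$ such that $\g/\fr r$ is finite-dimensional and semisimple, and some term of the derived series of $\fr r$ lies in the core of $\h$. If this core is zero, then $\fr r$ is solvable and has a flag whose last term lies in $\h$.
\end{theo}
\begin{proof}
We use induction on the codimension, taking $\fr r=\g$ if $\h=\g$. Otherwise let $\fr m\supset\h$ be a maximal proper subalgebra, and let $\fr j$ be its core. By Theorem \ref{t:max}, $\fr j$ has finite codimension. Also
\begin{equation}\label{e:codim}
\dim\fr j/(\fr j\cap\h)\le\dim\fr m/\h<\dim\g/\h.
\end{equation}
Let $\fr r_1\subset\fr j$ be given by the inductive assumption for $\fr j\cap\h\subset\fr j$. It is the kernel of the completely reducible adjoint representation of $\fr j$ on $(\fr j/\fr r_1)_\C$, so it is an ideal of $\g$ by Lemma \ref{l:inv}. Let $\fr r$ be the preimage of the radical of $\g/\fr r_1$. Some term of its derived series lies in $\h$. This term is an ideal of $\g$, so it lies in the core.

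For the last assertion, we show that a closed subalgebra $\h$ of finite codimension in a solvable $\g$ contains the last term of a flag, and apply this to $\fr r\cap\h\subset\fr r$. With $\fr j$ as above, $\g/\fr j$ is finite-dimensional and solvable, so there is a flag from $\g$ to $\fr j$. By (\ref{e:codim}) and induction, it can be continued to a subalgebra of $\fr j\cap\h$.
\end{proof}

We shall also need to extend weights along a flag. A {\it weight} of a subalgebra $\fr k\subset\g$ is a function $\alpha:\fr k\to\C$ such that, in some complex $\g$-module, there is a vector $v\ne0$ with $\pi(y)v=\alpha(y)v$ for all $y\in\fr k$.

\begin{lem}\label{l:wt}
Let $\g=\g^0\supset\dots\supset\g^k$ be a flag. Every weight of $\g^k$ extends to a continuous Lie algebra homomorphism $\g\to\C$.
\end{lem}
\begin{proof}
It suffices to extend a weight $\alpha$ of $\g^i$ to a weight of $\g^{i-1}=\g^i+\R e$. Let $V_\alpha\subset V$ be a non-zero weight space for $\alpha$. Lemma \ref{l:inv}, applied to the ideal $\g^i$ of $\g^{i-1}$ and to a line in $V_\alpha$, gives $\alpha([e,\g^i])=0$. Hence the closed subspace $V_\alpha$ is $\pi(e)$-invariant.

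Choose a boundary point $\mu$ of the spectrum of $\pi(e)$ on $V_\alpha$. There are unit vectors $v_n\in V_\alpha$ with $(\pi(e)-\mu)v_n\to0$. Following the device of Berberian and Quigley, we pass to the $\g$-module $\ell^\infty(V)/c_0(V)$. There the class of $(v_n)$ is a non-zero common eigenvector of $\g^{i-1}$, and its weight extends $\alpha$.
\end{proof}

\section{Large subgroups}

From now on, $G$ is a connected Banach--Lie group with Lie algebra $\g$; for the general theory we refer to \cite[Chapter III]{Bo}. The manifolds on which it acts are finite-dimensional, connected and Hausdorff. A closed subgroup $H\subset G$ has the closed Lie algebra $\h=\{x:\exp(\R x)\subset H\}$, and by the {\it codimension} of $H$ we mean that of $\h$. The Lie algebra of $\bigcap_ggHg^{-1}$, the kernel of the action on $G/H$, is the core of $\h$.

Cartan's classical argument on closed subgroups shows that no smoothness of the action has to be assumed.

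\begin{prop}\label{p:cartan}
{\rm(a)} A closed subgroup $H$ of finite codimension is a Lie subgroup. The quotient $G/H$ is an analytic manifold, and $G\to G/H$ has analytic local sections.

{\rm(b)} If $G$ acts continuously and transitively on a topological manifold $M$, then the stabilizer $H$ of a point $p$ has finite codimension, and $G/H\to M$ is a homeomorphism. It is a diffeomorphism if the action is smooth.
\end{prop}
\begin{proof}
We shall use the following observation. If $0\ne w_n\to0$, $\exp w_n\in H$ and $w_n/\|w_n\|\to w$, then $w\in\h$, because $\exp(tw)$ is a limit of integer powers of the elements $\exp w_n$.

(a) Let $W$ be a complement of $\h$. Its unit sphere is compact, so $\exp w\notin H$ for small non-zero $w\in W$. In the chart $(w,x)\mapsto\exp w\exp x$ on $W\times\h$, the subgroup $H$ is therefore given by $w=0$. The assertions follow as in finite dimensions.

(b) Let $W\subset\g$ be any subspace of dimension $\dim M+1$. The map $u\mapsto(\exp u)p$ is not injective on any neighbourhood of $0$ in $W$. So there are $u_n\ne v_n$ in $W$, tending to $0$, such that $\exp w_n=\exp(-v_n)\exp u_n$ lies in $H$. The local group law is smooth, so $w_n=u_n-v_n+o(\|u_n-v_n\|)$. A subsequence of $w_n/\|w_n\|$ thus converges to a unit vector of $W\cap\h$. Hence $\dim\g/\h\le\dim M$.

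The manifold $G/H$ is connected and metrizable, so it is $\sigma$-compact. By Baire's theorem, the inverse of the continuous bijection $G/H\to M$ is continuous on some open set, and hence everywhere by equivariance. In the smooth case this bijection has constant rank, so it is a diffeomorphism.
\end{proof}

A {\it $G$-module} is a Banach space with a norm continuous representation $\pi$ of $G$. It is a $\g$-module, and the core of a closed subspace $K$ equals $\bigcap_g\pi(g)K$. A {\it character} is a continuous homomorphism into $(\R,+)$.

\begin{definition}
A closed subgroup $H\subset G$ of finite codimension is {\it large} if no non-zero character of $G$ vanishes on $H$.
\end{definition}

Cocompact subgroups of finite codimension are large, but so is, for instance, the trivial subgroup of $\mathrm{SL}(2,\R)$. We begin with a cocompact case. As in Omori's theorem, the point is that an operator cannot be both bounded below and compact on an infinite-dimensional space, although here two different norms are involved.

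\begin{lem}\label{l:cpt}
Let $L\subset G$ be a closed subgroup such that $X=G/L$ is compact and the kernel $C$ of the action on $X$ has finite codimension. If a complex $G$-module $V$ has a closed $L$-invariant subspace $K$ of finite codimension with zero core, then $\dim V<\infty$.
\end{lem}
\begin{proof}
Let $\mathcal E$ be the Banach space of continuous sections of the smooth vector bundle $G\times_L(V/K)$ over $X$. The formula
$$\iota(v)(gL)=[g,\pi(g)^{-1}v+K]$$
defines a bounded equivariant map $\iota:V\to\mathcal E$. It is injective, because the core of $K$ is zero.

Let $W\subset\g$ be a complement of the Lie algebra of $C$. Choose a ball $\Omega\subset W$ around $0$ so small that $w\mapsto(\exp w)C$ is an open embedding of $\Omega$ into the finite-dimensional Lie group $G/C$, and that $\|\pi(\exp w)-1\|<1/2$ on $\Omega$. Take a smooth function $\varphi\ge0$ with compact support in $\Omega$ and integral $1$. The average $\int\varphi(w)\exp w\,dw$ defines operators $A$ on $V$ and $A_0$ on $\mathcal E$, with
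$$\|A-1\|\le1/2,\qquad A_0\iota=\iota A.$$
The map $(w,p)\mapsto(p,\exp(-w)p)$ is a submersion $\Omega\times X\to X\times X$. Integration along its fibers shows that $A_0$ is an integral operator with smooth kernel, so $A_0$ is compact.

Choose $r\in(1/2,1)$ such that the circle $|z-1|=r$ misses the spectrum of $A_0$. This circle does not enclose $0$, so the Riesz projection
$$Q=\frac1{2\pi i}\oint_{|z-1|=r}(z-A_0)^{-1}dz$$
has finite rank. On the circle we have $(z-A_0)^{-1}\iota=\iota(z-A)^{-1}$, and the whole spectrum of $A$ lies inside it. Hence $Q\iota=\iota$, and $\dim V<\infty$.
\end{proof}

\begin{theo}\label{t:large}
For a closed subgroup $H\subset G$ of finite codimension the following are equivalent:
\begin{itemize}
\item[\rm(a)] $H$ is large;
\item[\rm(b)] in every $G$-module, every closed $H$-invariant subspace of finite codimension has core of finite codimension.
\end{itemize}
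\end{theo}
\begin{proof}
Suppose that a character $\chi\ne0$ vanishes on $H$. Let $g\in G$ act on $C[0,1]$ as multiplication by the function $s\mapsto e^{\chi(g)s}$. The hyperplane $\int f=0$ is $H$-invariant and has zero core. So (b) implies (a).

We prove the converse by induction on the codimension of $H$, the case $H=G$ being trivial. The plan is to make the Lie algebra of operators finite-dimensional, and then to shrink the subspace until its stabilizer is cocompact. Note that a closed subgroup containing $H$ is again large.

\smallskip
{\it Step 1: the core $\fr c$ of $\h$ has finite codimension.} Otherwise, by Theorem \ref{t:solv}, $\g/\fr c$ has a non-zero solvable ideal. Hence there is a closed ideal $\fr a\supsetneq\fr c$ of $\g$ with $[\fr a,\fr a]\subset\fr c$. In particular, $\fr a\not\subset\h$. The closed subspace
$$\h'=\{x\in\h:[\fr a,x]\subset\h\}$$
is $H$-invariant. It contains the space $\h_1$ of (\ref{e:filt}), so it has finite codimension. It is also $\fr a$-invariant, since $[\fr a,[\fr a,\g]]\subset\fr c$. The stabilizer of $\h'$ in $G$ is thus a large subgroup of smaller codimension than $H$. By the inductive assumption, $\h'\subset\h$ contains an ideal of finite codimension, a contradiction.

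\smallskip
{\it Step 2: reduction to a finite-dimensional algebra of operators.} Let $K\subset V$ be as in (b). We may assume that $V$ is complex. Choose $H$-invariant subspaces $K=K_0\subset\dots\subset K_r=V$ with irreducible quotients, and let $V_i$ be the core of $K_i$. It is enough to show that each $V_{i+1}/V_i$ is finite-dimensional. In this module the subspace $(V_{i+1}\cap K_i)/V_i$ has zero core, and the quotient by it embeds into $K_{i+1}/K_i$. So we may assume that $K$ has zero core and that $V/K$ is an irreducible $H$-module. We have to prove that $\dim V<\infty$.

The group $H$ normalizes $\fr c$, so it preserves the sum of the irreducible $\fr c$-submodules of $V/K$. Hence the representation of $\fr c$ on $V/K$ is completely reducible. By Lemma \ref{l:inv}, its kernel $\fr c_0$ is an ideal of $\g$, and by Step 1 it has finite codimension. The span of $\pi(\fr c_0)V$ is $\g$-invariant and lies in $K$, so it is zero. Consequently the complex span $\fr b$ of $\pi(\g)$ is a finite-dimensional Lie algebra.

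\smallskip
{\it Step 3: a cocompact stabilizer.} Let $\fr e\subset\fr b$ be the span of those elements of $\fr b$ which are nilpotent operators on $V$. It is invariant under conjugation by $\pi(G)$, so it is an ideal of $\fr b$.

Let $b\in\fr b$, and let $y\in\fr b$ be a generalized eigenvector of $\ad b$ with eigenvalue $\mu\ne0$. Then $y^m$ is killed by a power of $\ad b-m\mu$. For $m|\mu|>2\|b\|$ this map is invertible on the space of bounded operators, so $y^m=0$ and $y\in\fr e$. By Engel's theorem, $\fr b/\fr e$ is nilpotent.

Since $\fr e$ has a basis of nilpotent operators, the Poincar\'e--Birkhoff--Witt theorem shows that the unital algebra $\mathcal A$ generated by $\fr e$ is finite-dimensional. The closed subspace
$$K'=\{v\in V:\mathcal Av\subset K\}\subset K$$
therefore has finite codimension. It has zero core and is invariant under both $H$ and $\fr e$. Its stabilizer $L$ is a large subgroup, whose Lie algebra contains the ideal $\pi^{-1}(\fr e)$. Hence $G$ acts on $G/L$ through a finite-dimensional nilpotent Lie group.

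Write $G/L=N/L'$, where $N$ is the universal covering of this nilpotent group. A character of $N$ vanishing on $L'$ induces a character of $G$ vanishing on $L$, so it is zero. Every proper subalgebra of a nilpotent Lie algebra lies in an ideal of codimension one. Thus $L'$ lies in no proper connected closed subgroup of $N$. By Malcev's theorem \cite[Theorem 2.1]{Ra}, a closed subgroup of a simply connected nilpotent Lie group with this property is cocompact. So $G/L$ is compact, and Lemma \ref{l:cpt}, applied to $K'$, gives $\dim V<\infty$.
\end{proof}

\begin{cor}\label{c:time}
Let $G$ act continuously, effectively and transitively on a manifold $M$. If $\dim G=\infty$, then there are a character $\chi\ne0$ and a continuous function $\tau:M\to\R$ such that
$$\tau(gp)=\tau(p)+\chi(g)\qquad(g\in G,\ p\in M).$$
In particular, $M\simeq\R\times\tau^{-1}(0)$, and $M$ carries no invariant Borel probability measure.
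\end{cor}
\begin{proof}
Write $M=G/H$. The subspace $\h$ of the adjoint module has zero core, so $H$ is not large. Take a character $\chi\ne0$ vanishing on $H$ and put $\tau(gH)=\chi(g)$. A one-parameter subgroup on which $\chi$ is non-zero gives the splitting. An invariant probability measure would be mapped by $\tau$ to a translation invariant one on $\R$.
\end{proof}

We shall twice use the following known form of Lie's third theorem (see \cite[Theorem VI.1.19 and Problem IX.7]{Ne}, and \cite{Sw} for the solvable case):
\begin{itemize}
\item[(L)] {\it A Banach--Lie algebra with a closed solvable ideal of finite codimension is the Lie algebra of a Banach--Lie group.}
\end{itemize}

\begin{cor}
Let $\h$ be a closed subalgebra of finite codimension in any Banach--Lie algebra $\g$. If $\h+[\g,\g]=\g$, then $\h$ contains a closed ideal of finite codimension in $\g$.
\end{cor}
\begin{proof}
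We may assume that the core of $\h$ is zero. By Theorem \ref{t:solv} and (L), $\g$ is the Lie algebra of a connected group $G$. The normalizer of $\h$ in $G$ is large, since the differential of a character vanishing on it kills $\h+[\g,\g]$. Now apply Theorem \ref{t:large}.
\end{proof}

\begin{remark}
Transitivity cannot be weakened to density of all orbits. Let $V$ be the space of real functions on $\mathbb T^2$ whose Fourier coefficients $c_m$ vanish for $|m_1+\sqrt2m_2|>1$ and satisfy $\sum|c_m|e^{|m|}<\infty$. The field $\pa_1+\sqrt2\pa_2$ is a bounded operator on $V$. Together with the fields $f\pa_3$, $f\in V$, it generates an infinite-dimensional Banach--Lie group of diffeomorphisms of $\mathbb T^3$, all of whose orbits are dense.
\end{remark}

\section{Triangular actions}

We now introduce the models for transitive actions. Vector fields are given the bracket opposite to the usual one, so that left actions induce homomorphisms of Lie algebras.

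Let $S$ be a connected finite-dimensional Lie group acting smoothly, effectively and transitively on a manifold $F$, which may be a point. We view its Lie algebra $\fr s$ as an algebra of vector fields on $F$. Let $\fr u$ be the largest nilpotent ideal of $\fr s$, and let $U\subset S$ be the corresponding connected subgroup, which is closed and normal.

\begin{definition}
A diffeomorphism of $\R^k\times F$ is {\it triangular of type $(k,S,F)$} if it has the form
\begin{equation}\label{e:tri}
(t,p)\mapsto(t',s(t)p),\qquad t_i'=t_i+f_i(t_1,\dots,t_{i-1}),
\end{equation}
where the functions $f_i$ are smooth and $s:\R^k\to S$ is a smooth map which is constant modulo $U$. A vector field is {\it triangular} of this type if it has the form
\begin{equation}\label{e:vf}
\sum_{i=1}^ka_i(t_1,\dots,t_{i-1})\pa_i+\xi+\eta(t),\qquad \xi\in\fr s,\quad\eta\in C^\infty(\R^k,\fr u),
\end{equation}
with smooth $a_i$. These fields form a Lie algebra $\fr t=\fr t(k,S,F)$.

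A {\it Banach subalgebra} of $\fr t$ is a subalgebra with a complete norm for which the bracket and the inclusion into the space of vector fields, with its $C^\infty$ topology, are continuous. A subalgebra is {\it transitive} if its values fill every tangent space.
\end{definition}

\begin{theo}\label{t:main}
Let a connected Banach--Lie group $G$ act continuously, effectively and transitively on a topological manifold $M$. Then there are a type $(k,S,F)$ and a homeomorphism $M\simeq\R^k\times F$ under which the action is analytic and all elements of $G$ are triangular. This homeomorphism is a diffeomorphism if the original action is smooth. In particular, $\g$ is a transitive Banach subalgebra of $\fr t(k,S,F)$.
\end{theo}
\begin{proof}
Write $M=G/H$ as in Proposition \ref{p:cartan}, and put $G^0=G$. As long as $H$ is not large in $G^{i-1}$, choose a character $\chi_i\ne0$ of $G^{i-1}$ vanishing on $H$, and put $G^i=\ker\chi_i$. For any $e_i\in\g^{i-1}$ with $\chi_i(\exp e_i)=1$, the map $(t,g)\mapsto\exp(te_i)g$ is an analytic diffeomorphism $\R\times G^i\to G^{i-1}$. In particular, $G^i$ is connected.

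The codimension of $H$ drops at each step, so we arrive at a group $G^k$ in which $H$ is large. Put $F=G^k/H$. By Theorem \ref{t:large}, applied to $\h\subset\g^k$, the kernel of the action of $G^k$ on $F$ has finite codimension. Let $\Psi:G^k\to S$ be the quotient by this kernel, and let $\psi:\g^k\to\fr s$ be its differential.

The algebra $\fr s/\fr u$ is reductive, say $\fr s/\fr u=\fr s_1\oplus\fr z$, where $\fr s_1$ is semisimple and $\fr z$ is the image of the radical of $\fr s$. We claim that the surjection $\g^k\to\fr s/\fr u$ extends to a continuous homomorphism
$$\phi:\g\to\fr s/\fr u.$$

Consider first the component in $\fr s_1$. Let $\fr r$ be the solvable ideal of Theorem \ref{t:solv}. The subalgebra $\g^k$ contains the $k$th derived algebra of $\g$, so it maps onto the semisimple algebra $\g/\fr r$. The solvable ideal $\g^k\cap\fr r$ of $\g^k$ has zero image in $\fr s_1$. The required extension is therefore
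$$\g\to\g/\fr r\simeq\g^k/(\g^k\cap\fr r)\to\fr s_1.$$

For the component in $\fr z$, consider the traces of the adjoint action of $\fr s$ on the composition factors of $\fr s_\C$. They vanish on $[\fr s,\fr s]+\fr u$, so they factor through $\fr z$. An element of the radical acts on each factor by a scalar. If all these scalars are zero, the element is ad-nilpotent, and so it lies in $\fr u$. Hence the real and imaginary parts of the traces span $\fr z^*$, and it suffices to extend each trace, composed with $\psi$, to a continuous homomorphism $\g\to\C$.

Each of these compositions is a difference of two functions of the form
$$\beta_K(y)=\tr\bigl(\ad y\,|\,\g_\C/K\bigr),\qquad y\in\g^k,$$
where $K\subset\g^k_\C$ is the preimage of an ideal of $\fr s_\C$. Let $d=\dim\g_\C/K$. The pull-back of a volume form on $\g_\C/K$ is a non-zero element of the $\g$-module of bounded $d$-linear forms on $\g_\C$, and $y\in\g^k$ multiplies it by $-\beta_K(y)$. So $-\beta_K$ is a weight of $\g^k$, and it extends by Lemma \ref{l:wt}. This proves the claim.

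Since $G\simeq\R^k\times G^k$, the inclusion of $G^k$ induces an isomorphism of fundamental groups. Therefore $\phi$ integrates to a homomorphism $\Phi:G\to S/U$, which agrees on $G^k$ with $\Psi$ modulo $U$. Subtracting elements of $\g^k$ from the $e_i$, we may assume that $\phi(e_i)=0$. Put
$$\sigma(t)=\exp(t_1e_1)\cdots\exp(t_ke_k).$$
Then $\Phi(\sigma(t))=1$, and $(t,p)\mapsto\sigma(t)p$ is an analytic diffeomorphism $\R^k\times F\to G/H$.

Given $g\in G$ and $t\in\R^k$, define recursively
$$g_0=g,\qquad t_i'=t_i+\chi_i(g_{i-1}),\qquad g_i=\exp(-t_i'e_i)\,g_{i-1}\exp(t_ie_i)\in G^i.$$
The element $g_i$ depends analytically on $(g,t_1,\dots,t_i)$, and $g\sigma(t)=\sigma(t')g_k$. Thus $g$ acts by (\ref{e:tri}), with $s(t)=\Psi(g_k)$. Finally, $s(t)U=\Phi(g_k)=\Phi(g)$ does not depend on $t$.
\end{proof}

The converse holds without any assumption of completeness of the vector fields.

\begin{prop}\label{p:int}
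Every transitive Banach subalgebra $\g$ of $\fr t(k,S,F)$ is the Lie algebra of a connected Banach--Lie group acting smoothly, effectively and transitively on $M=\R^k\times F$ by triangular diffeomorphisms.
\end{prop}
\begin{proof}
The fields (\ref{e:vf}) in $\g$ with $\xi\in\fr u$ form a closed solvable ideal of finite codimension. By (L), there is a connected and simply connected group $G$ with Lie algebra $\g$. The spaces $\{(xg,x(p)):x\in\g\}$ define a flat connection on $G\times M\to G$, invariant under right translations.

Parallel transport along a smooth curve $\gamma$ is the flow of the time-dependent triangular field $\dot\gamma\gamma^{-1}$. It is found by $k$ successive quadratures, followed by solving a right-invariant differential equation in $S$. Modulo $U$, this equation does not depend on the initial point. Hence the transport exists globally and is a triangular diffeomorphism. As $G$ is simply connected, the transport from $1$ to $g$ does not depend on the curve, and it defines a smooth action of $G$. The orbits are open, so the action is transitive.

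The kernel of the action fixes every field in $\g$, so it lies in the center of $G$. The center of $\g$ is finite-dimensional, since an invariant vector field is determined by its value at one point. The kernel is thus a closed subgroup of a finite-dimensional Lie group and has zero Lie algebra. So it is discrete, and we divide by it.
\end{proof}

Theorem \ref{t:main} and Proposition \ref{p:int} identify the groups in Neeb's problem with the groups generated by transitive Banach subalgebras of the algebras $\fr t(k,S,F)$. Let us show that the existence of a norm imposes no further condition on the jets of the coefficients. Denote by $\fr p\subset\fr t$ the subalgebra of fields (\ref{e:vf}) with polynomial $a_i$ and $\eta$.

\begin{theo}\label{t:sharp}
For every type $(k,S,F)$ there is a Banach subalgebra of $\fr t$ containing $\fr p$. Consequently, every transitive subalgebra of $\fr p$ is dense in the Lie algebra of a connected Banach--Lie group acting effectively and transitively on $\R^k\times F$.
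\end{theo}
\begin{proof}
Let $W_1,W_2,\dots$ enumerate the lines $\R\,t^\alpha\pa_i$, where $t^\alpha$ is a monomial in $t_1,\dots,t_{i-1}$, and the spaces $t^\beta\fr u$, where $t^\beta$ is any monomial. We call their elements {\it letters} of the first and of the second kind, respectively. Iterated brackets of letters, including the letters themselves, are called {\it words}. If $c$ is the nilpotency class of $\fr u$, then a non-zero word has at most $c$ letters of the second kind.

We first show that the non-zero words with letters in $W_1,\dots,W_j$ have bounded length. As is customary for nilpotent algebras of vector fields \cite{Ka,Gr}, we assign degrees to the coordinates. Choose positive integers $w_1,\dots,w_k$ successively, and then $w_0$, so that for $\deg t_i=w_i$ we have $\deg t^\alpha<w_i$ and $\deg t^\beta<w_0$ for all $t^\alpha\pa_i$ and $t^\beta\fr u$ occurring among $W_1,\dots,W_j$. Put $\deg\pa_i=-w_i$. A word of length $l$ in letters of the first kind is a homogeneous field of degree at most $-l$, so it vanishes for $l>\max w_i$. Any other non-zero word of length $l$ is a $\fr u$-valued homogeneous polynomial of degree at most $cw_0-l$, so $l\le cw_0$.

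Fix a norm on $\fr s$ with $\|[\xi,\xi']\|\le\|\xi\|\|\xi'\|$. Transport its restriction to $\fr u$ to each $t^\beta\fr u$, and give each $t^\alpha\pa_i$ the norm $1$. For a word $x$, let $|x|_R$ be the supremum of its coefficients $|a_i|$ and $\|\eta\|$ on the ball of radius $R$ in $\C^k$. By the bound on the length and by multilinearity, we can choose successively balls $B_j\subset W_j$ around $0$, of positive radii, such that
$$|x|_j\le1$$
for every word $x$ whose letters lie in $B_1\cup\dots\cup B_j$ and which has at least one letter in $B_j$.

Let $\Sigma$ be the set of all words with letters in $\bigcup_jB_j$. It is bounded in each norm $|\cdot|_R$. Indeed, the words involving some $B_j$ with $j\ge R$ have $|x|_R\le1$, and the others form a bounded subset of a finite-dimensional space. Hence the sums
$$\sum_n c_nx_n,\qquad x_n\in\Sigma,\quad\sum_n|c_n|<\infty,$$
converge to triangular fields with entire coefficients. They form a Banach space $\fr n$, a quotient of $\ell^1(\Sigma)$. Since $[\Sigma,\Sigma]\subset\Sigma$, it is a Banach subalgebra of $\fr t$.

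An element $\xi\in\fr s$ with $\|\xi\|\le1$ commutes with the letters of the first kind, and $\ad\xi$ preserves each $B_j$. So, for $x\in\Sigma$, the field $[\xi,x]$ is a sum of at most $c$ elements of $\Sigma$. Thus $\fr s$ acts on $\fr n$ by bounded derivations. The algebra $\fr s+\fr n$, normed as a quotient of $\fr s\ltimes\fr n$, is a Banach subalgebra containing $\fr p$. For the second assertion, we take the closure of the given subalgebra in $\fr s+\fr n$ and apply Proposition \ref{p:int}.
\end{proof}

\begin{example}
Let $k=3$ and let $F$ be a point. We obtain a Banach--Lie group acting effectively and transitively on $\R^3$ whose Lie algebra has no nilpotent subalgebra of finite codimension. Indeed, a subspace of finite codimension contains $x=f(t_1)\pa_2$ for some polynomial $f\ne0$, and $y=g(t_2)\pa_3$ for polynomials $g$ of arbitrarily high degree, while $(\ad x)^my=\pm f^mg^{(m)}\pa_3$.
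\end{example}

\begin{cor}
A manifold is homogeneous under a connected Banach--Lie group if and only if it is homogeneous under a connected finite-dimensional Lie group. It admits an effective transitive action of an infinite-dimensional connected Banach--Lie group if and only if it has the form $\R\times M'$, where $M'$ admits an effective transitive action of a connected finite-dimensional Lie group which is not semisimple.
\end{cor}
\begin{proof}
The group $\R^k\times S$ is transitive on $\R^k\times F$, which gives the first assertion. The algebra $\fr t(k,S,F)$ is finite-dimensional if $k=0$, or if $k=1$ and $\fr u=0$. In all other cases the group $\R^{k-1}\times S$, acting on $M'=\R^{k-1}\times F$, is not semisimple. Conversely, if $S$ acts on $M'$ and is not semisimple, then $\fr u\ne0$. So $\fr p$ is infinite-dimensional for the type $(1,S,M')$, and Theorem \ref{t:sharp} applies.
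\end{proof}

\begin{example}
The manifold $\R^4\setminus\{0\}=\R\times S^3$ has an infinite-dimensional transitive Banach--Lie group of diffeomorphisms, because $\mathrm U(2)$ acts on $S^3$. The open M\"obius band has none, as it is not a product with a line. Neither has $\R^3\setminus\{0\}$. In this case $M'$ would be the sphere $S^2$, and a non-zero abelian ideal of $\fr s$ would span a non-zero subbundle of $TS^2$, hence all of it. Then $S^2$ would be homogeneous under a connected abelian group, which is absurd.
\end{example}

\section{Existence of effective actions}

So far the action was given. We now start from an abstract group and ask whether it has one. We call the coadjoint orbit $\{\lambda\circ\Ad g:g\in G\}$ of a continuous functional $\lambda$ {\it finite-dimensional} if $\g_\lambda$ has finite codimension, that is, if the form $\lambda([\cdot,\cdot])$ has finite rank.

\begin{theo}\label{t:exist}
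For a connected Banach--Lie group $G$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $G$ acts smoothly, effectively and transitively on a finite-dimensional manifold;
\item[\rm(b)] $\g$ has a closed subalgebra of finite codimension with zero core;
\item[\rm(c)] the union of finitely many finite-dimensional coadjoint orbits separates the points of $\g$.
\end{itemize}
\end{theo}

The substantial implication is (b)$\Rightarrow$(a), and we prepare it first. Assume (b). Theorem \ref{t:solv} gives a closed ideal $\fr r$ of finite codimension and a flag $\fr r=\fr k_0\supset\dots\supset\fr k_m$ such that $\fr k_m$ has zero core in $\g$.

Let $\widetilde G$ be the universal covering group of $G$. Let $K_0$ be the kernel of the homomorphism of $\widetilde G$ onto the simply connected group $B$ with Lie algebra $\g/\fr r$. Since $\pi_1(B)=\pi_2(B)=0$, the homotopy sequence shows that $K_0$ is 1-connected, i.e., connected and simply connected. Inductively, $K_j$ has a character $\chi_j$ whose differential has kernel $\fr k_{j+1}$. The group $K_{j+1}=\ker\chi_j$ is again 1-connected, because $K_j\simeq\R\times K_{j+1}$.

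We obtain a tower of manifolds $M_j=\widetilde G/K_j$ with base points $o_j$. Let $N_j$ be the kernel of the action on $M_j$. Its Lie algebra is the core $\fr n_j$ of $\fr k_j$. The ideal $[\fr n_j,\fr n_j]$ lies in $\fr k_{j+1}$, so the Banach--Lie algebra $\fr a_j=\fr n_j/\fr n_{j+1}$ is abelian.

\begin{lem}\label{l:N}
Each $N_j$ is a 1-connected Banach--Lie group in the induced topology. In particular, $N_m$ is trivial.
\end{lem}
\begin{proof}
We have $N_0=K_0$. If the assertion holds for $N_j$, then the projection $\fr n_j\to\fr a_j$ integrates to a homomorphism $\theta:N_j\to\fr a_j$. For $g\in\widetilde G$, the character $n\mapsto\chi_j(gng^{-1})$ of $N_j$ is the composition of $\theta$ with the functional induced on $\fr a_j$ by $d\chi_j\circ\Ad g$. These functionals separate the points of $\fr a_j$. Hence $N_{j+1}=\ker\theta$, which in an exponential chart of $N_j$ is the subspace $\fr n_{j+1}$.

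By the Bartle--Graves theorem \cite{BG}, a bounded linear surjection of Banach spaces has a continuous right inverse. If $s:\fr a_j\to\fr n_j$ is one, then $(a,n)\mapsto\exp(s(a))n$ is a homeomorphism $\fr a_j\times N_{j+1}\to N_j$. So $N_{j+1}$ is 1-connected. Finally, $\fr n_m=0$.
\end{proof}

This settles the case of a simply connected group. To pass to its quotients we need to control the action of the center. We shall use the following theorem of Gl\"ockner and Neeb \cite{GN1}: the quotient of a Banach--Lie group by a closed normal subgroup which is a Banach--Lie group in the induced topology is a Banach--Lie group, with the quotient Lie algebra. Thus $G_j=\widetilde G/N_j$ is a Banach--Lie group with Lie algebra $\g/\fr n_j$, and the kernel of $G_{j+1}\to G_j$ is $\exp\fr a_j$.

\begin{lem}\label{l:Z}
If $z_n$ are central elements of $G_j$ and $z_no_j\to o_j$, then $z_n\to1$.
\end{lem}
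\begin{proof}
For $j=0$ we have $G_0=M_0=B$, and there is nothing to prove. Assume the lemma for $j$, and let $z_n\in G_{j+1}$ be central, with $z_no_{j+1}\to o_{j+1}$. The images of $z_n$ in $G_j$ tend to $1$. So for large $n$ we can write
$$z_n=\exp x_n\exp a_n,\qquad x_n\to0\ \text{ in }\g/\fr n_{j+1},\quad a_n\in\fr a_j.$$
Both $\Ad z_n$ and $\Ad\exp a_n$ induce the identity on $\fr a_j$ and on $\g/\fr n_j$, and therefore so does $e^{\ad x_n}$. The exponential of operators is injective near $0$. Hence, for large $n$, the operator $\ad x_n$ kills $\fr a_j$ and takes its values in $\fr a_j$.

It follows that $z_n=\exp y_n$, where $y_n=x_n+a_n$, and that $(\ad y_n)^2=0$. From $1=\Ad z_n=1+\ad y_n$ we see that $y_n$ is central.

The points $(\exp a_n)o_{j+1}=\exp(-x_n)z_no_{j+1}$ tend to $o_{j+1}$. They lie in the fiber $K_j/K_{j+1}\simeq\R$, where their coordinates are $d\chi_j(a_n)$. So the images of $a_n$, and hence those of $y_n$, tend to $0$ in the finite-dimensional space $\g/\fr k_{j+1}$. The center of $\g/\fr n_{j+1}$ maps injectively into this space, because $\fr k_{j+1}/\fr n_{j+1}$ contains no non-zero ideal. Thus $y_n\to0$, and $z_n\to1$.
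\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
If (a) holds, then the Lie algebra of a stabilizer satisfies (b).

Assume (b), and write $G=\widetilde G/\Gamma$ with $\Gamma$ discrete and central. By Lemma \ref{l:N}, $G_m=\widetilde G$. Put $H=\Gamma K_m$. If $\gamma_nk_n\to1$ with $\gamma_n\in\Gamma$ and $k_n\in K_m$, then $\gamma_no_m\to o_m$. By Lemma \ref{l:Z}, $\gamma_n\to1$, so $\gamma_n=1$ for large $n$. Hence $K_m$ is open in $H$. The subgroup $H$ is therefore locally closed, and so it is closed.

The kernel of the action of $\widetilde G$ on the manifold $\widetilde G/H$ contains $\Gamma$. If $\gamma k$ belongs to this kernel, then so does $k$. The conjugacy class of $k$ is then a connected subset of $H$, so it lies in $K_m$. This means that $k\in N_m=\{1\}$. The kernel is thus exactly $\Gamma$, which proves (a).

To get (c) from (b), let $\lambda_1,\dots,\lambda_n$ be a basis of the annihilator of the given subalgebra $\h$. Each $\g_{\lambda_i}$ contains the space $\h_1$ of (\ref{e:filt}), so the orbits of the $\lambda_i$ are finite-dimensional. Their common kernel is $\bigcap_g\Ad(g)\h=0$.

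Conversely, let the orbits of $\lambda_1,\dots,\lambda_n$ be as in (c). Then
$$\h=\bigcap_i\bigl(\g_{\lambda_i}\cap\ker\lambda_i\bigr)$$
is a closed subalgebra of finite codimension. Its core is annihilated by these orbits, so it is zero.
\end{proof}

\begin{example}\label{x:op}
Let $D$ be a bounded operator on a real Banach space $V$, and let $G=\R\ltimes V$, where $t\in\R$ acts as $e^{tD}$. All coadjoint orbits have dimension at most $2$. By Theorem \ref{t:exist}, $G$ acts effectively on a finite-dimensional homogeneous space if and only if there are finitely many continuous functionals $\lambda_i$ on $V$ such that the $\lambda_i\circ D^m$, $m\ge0$, separate its points. On a Hilbert space this says that $D^*$ has a finite cyclic set. So multiplication by the first coordinate gives such a group for $V=L^2([0,1])$, but not for $V=L^2([0,1]^2)$, although both groups are two-step solvable and have trivial center.
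\end{example}

\begin{example}
Finite dimensionality of the orbits is equally essential. For the Heisenberg group of an infinite-dimensional symplectic Hilbert space, a single coadjoint orbit separates the points of the Lie algebra. However, every finite-dimensional orbit annihilates the center, so this group does not act effectively on any finite-dimensional homogeneous space.
\end{example}

\end{document}
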